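\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\uloc}{\operatorname{uloc}}
\newcommand{\rad}{\partial_{\mathrm{rad}}}
\newcommand{\res}{\mathfrak{r}}
\newcommand{\Etot}{E_{\mathrm{tot}}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

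\begin{document}

\title{Existence of Weak Solutions for Diffuse Interface Models for Multi-Phase Flows with Concentration-Dependent Gradient Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of a Navier--Stokes/Cahn--Hilliard system for any number of incompressible fluids with different densities in a bounded domain in two and three dimensions. The gradient energy is given by an arbitrary smooth, positive definite matrix depending on the concentrations, as in the standard isotropic multi-phase-field models and in models with surfactants. Logarithmic and obstacle potentials are admitted. Such coefficients were previously accessible for a single order parameter. For several order parameters the chemical potentials are given by a system of harmonic map type, which we treat without smallness or curvature conditions. For three components we show that the concentrations belong to $H^2$ at almost every time. We also obtain weak solutions of the multi-phase-field system of Allen--Cahn type.
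\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 76T30; Secondary: 35Q35, 35K55, 35D30, 58E20, 76D03, 76D45

\section{Introduction}

Many flows of practical interest involve more than two components. Examples are compound drops, liquid lenses and emulsions stabilized by a surfactant. Interfaces then meet in junctions which appear and disappear during the evolution and are hard to track. A diffuse interface model describes the mixture instead by a vector $\p=(\p^1,\dots,\p^n)$ of independent concentrations with values in a compact convex set $K\subset\R^n$. The surface tensions are encoded in a free energy
\begin{equation}\label{energy}
 E(\p)=\int_\Omega\Big(\frac12\, g_{ij}(\p)\nabla\p^i\cdot\nabla\p^j+\Psi(\p)\Big)dx ,
\end{equation}
where repeated indices are summed.

In several standard models the matrix $g$ depends on $\p$. The multi-phase-field approach of Steinbach et al.~\cite{Ste96} and of Garcke, Nestler and Stoth \cite{GNS98,GNS99} describes $n+1$ phases with volume fractions $\p^1,\dots,\p^n$ and $\p^{n+1}=1-\p^1-\dots-\p^n$ by the gradient energy density
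\begin{equation}\label{GNS}
 \sum_{1\le i<j\le n+1}\sigma_{ij}\,|\p^i\nabla\p^j-\p^j\nabla\p^i|^2,\qquad \sigma_{ij}>0 .
\end{equation}
Models for two fluids and a surfactant in the tradition of Laradji et al.~\cite{LGGZ92} contain a term $-\p^2|\nabla\p^1|^2$, through which the surfactant concentration $\p^2$ lowers the surface tension. The aim of this paper is an existence theory for energies of this kind.

We study the system
\begin{align}
 \partial_t(\rho\bv)+\Div(\bv\otimes(\rho\bv+\bJ))-\Div(2\eta(\p)D\bv)+\nabla\pi&=\mu_i\nabla\p^i,\label{sys1}\\
 \Div\bv&=0,\label{sys2}\\
 \partial_t\p+\bv\cdot\nabla\p&=\Div(\Mo(\p)\nabla\mu),\label{sys3}\\
 -\Div(g_{lj}(\p)\nabla\p^j)+\tfrac12\partial_lg_{ij}(\p)\nabla\p^i\cdot\nabla\p^j+\partial_l\Psi(\p)&=\mu_l,\quad l=1,\dots,n,\label{sys4}
\end{align}
in $Q=\Omega\times(0,\infty)$, where $\Omega\subset\R^d$, $d=2,3$, is a smooth bounded domain with exterior normal $\nu$. The boundary and initial conditions are
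\begin{equation}\label{sys5}
 \bv=0,\quad \partial_\nu\p=\partial_\nu\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad (\bv,\p)|_{t=0}=(\bv_0,\p_0).
\end{equation}
Here $\bv$ is the volume averaged velocity, $D\bv$ its symmetric gradient, $\pi$ the pressure and $\mu$ the vector of chemical potentials. The density $\rho=\rho_*+b\cdot\p$ is affine in $\p$, $\eta$ is the viscosity, $\Mo$ is the mobility matrix, and $\bJ=-b_i\Mo^{ij}(\p)\nabla\mu_j$ is the diffusive mass flux. The potential $\Psi$ may be logarithmic or of obstacle type. For $n=1$ this is the model of Abels, Garcke and Gr\"un \cite{AGG12}. For the modelling of flows with more components see \cite{Don18,AGP24,EB26}.

For $n=1$, weak solutions with a variable gradient coefficient were constructed by Abels, Depner and Garcke \cite{ADG13}. Conti, Giorgini and Ricchi \cite{CGR26} recently treated the scalar Cahn--Hilliard equation with a singular coefficient and degenerate mobility, and they name multi-component versions as a problem for future work. For $n\ge2$ the theory of Cahn--Hilliard systems has been developed for constant $g$, see Elliott and Luckhaus \cite{EL91}, Elliott and Garcke \cite{EG97} and Gal et al.~\cite{GGPS23}. The closest result for \eqref{sys1}--\eqref{sys5} is due to Abels, Garcke and Poiatti \cite{AGP24}, again for constant $g$. Di Primio, Grasselli and Wu \cite{DGW23} analysed a surfactant model whose energy contains an additional term with second derivatives. Stinner \cite{Sti07} solved a multi-phase-field system under growth conditions which, as far as we can see, exclude \eqref{GNS}. We know of no existence result for general $g$ and $n\ge2$, even without flow.

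The difficulty is the quadratic term in \eqref{sys4}, which the energy bounds only in $L^1(\Omega)$. The key idea of \cite{ADG13} is to write the gradient energy as the Dirichlet integral of $A(\p)$, where $A'=\sqrt g$. This removes the quadratic term, and the problem can be solved by an energy stable implicit time discretization in which the singular potential enters as a subdifferential. For $n\ge2$ such a change of variables exists only if the metric $g$ is flat. We keep the idea, but let $A$ take values in a space of higher dimension. By Nash's embedding theorem and a rescaling,
\[
 g_{ij}(\p)\nabla\p^i\cdot\nabla\p^j=|\nabla\p|^2+|\nabla A(\p)|^2 .
\]
We treat $u=A(\p)$ as a new unknown, impose this relation by a penalty, and apply a scheme modelled on that of \cite{ADG13}. The discrete solutions lie in $H^2(\Omega)$ and satisfy a monotonicity formula. At almost every time this gives uniform $H^2$-bounds away from a set of zero capacity, which suffices to pass to the limit. If $n=2$, a blow-up argument shows that the exceptional set is empty.

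For the last two steps we borrow from the theory of harmonic maps. The combination of penalization, monotonicity and removal of a small set is due to Chen and Struwe \cite{CS89}; see Price \cite{Pri83} for the monotonicity formula and Chen and Musina \cite{CM90} for targets with boundary. Its use on time slices follows Moser \cite{Mos05}, Wang \cite{Wan06} and Lin and Wang \cite{LW16}. The blow-up argument adapts Lin \cite{Lin99} and Lin and Wang \cite{LW99}. In our situation the target has corners, its boundary need not be convex with respect to $g$, and the potential is singular there. We therefore prove all the estimates we need.

The paper is organized as follows. Section~\ref{sec:prelim} collects notation and auxiliary results. In Section~\ref{sec:exist} we define weak solutions, state the main theorems and reformulate \eqref{sys4}. The time-discrete problem is solved in Section~\ref{sec:discrete}. Section~\ref{sec:elliptic} contains the compactness results for the penalized version of \eqref{sys4}, and the main theorems are proved in Section~\ref{sec:proof}. The appendix treats the Allen--Cahn and Cahn--Hilliard systems without flow.

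\section{Preliminaries}\label{sec:prelim}

We write $(a\otimes b)_{i\alpha}=a_ib_\alpha$ and $(\nabla\p)_{i\alpha}=\partial_\alpha\p^i$, and $\Div$ acts on the rows of a matrix. The inner product of $L^2(\Omega)$ is $(\cdot,\cdot)$, the norm of $L^q$ is $\|\cdot\|_q$, and $f_\Omega$ is the mean value of $f$. We set $Q_T=\Omega\times(0,T)$, and $\mathcal H^s$ is the Hausdorff measure.

\medskip\noindent{\bf Function spaces:}
We use the same symbols for spaces of scalar and of vector valued functions. Let $H^2_\nu=\{f\in H^2(\Omega):\partial_\nu f=0\}$, and let $H^1(\Omega;K)$ be the set of $H^1$-functions with values in $K$. The closures of the solenoidal test fields $C^\infty_{0,\sigma}(\Omega)$ in $L^2$, $W^{1,q}$ and $H^3$ are denoted by $L^2_\sigma$, $V_q$ and $Y$. The orthogonal projection onto $L^2_\sigma$ is $P_\sigma$. The space $BC_w([0,\infty);X)$ consists of the bounded, weakly continuous functions, and $f\in L^2_{\uloc}([0,\infty);X)$ means $\sup_t\|f\|_{L^2(t,t+1;X)}<\infty$.

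Let $X_0\hookrightarrow X_1\hookrightarrow X_2$ be Banach spaces, the first embedding being compact, and let $q>1$. A set which is bounded in $L^\infty(0,T;X_0)$ and in $W^{1,q}(0,T;X_2)$ is relatively compact in $C([0,T];X_1)$, see Simon \cite{Sim87}. If $X_0$ is reflexive, its limit points are weakly continuous with values in $X_0$.

\medskip\noindent{\bf Monotone operators:}
Let $X$ be a separable reflexive Banach space and $\mathcal B\colon X\to X'$ monotone, continuous and bounded. If $\ell\in X'$ and $\langle\mathcal Bx-\ell,x\rangle>0$ for all $x$ of large norm, then $\mathcal Bx=\ell$ has a solution, see \cite[Chapter II.2]{Sho97}.

\begin{lemma}\label{lem:convex}
Let $K\subset\R^n$ be compact and convex. Let $\Psi_0\colon\R^n\to[0,\infty]$ be convex, finite and continuous on $K$, and equal to $\infty$ outside $K$.
\begin{enumerate}
\item[(i)] If $\xi\in\partial\Psi_0(p)$, $\varrho\ge0$ and $\{p':|p'-q|\le\varrho\}\subset K$, then $\xi\cdot(p-q)\ge\varrho|\xi|-\max_K\Psi_0$.
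\item[(ii)] Let $B$ be open, $\p\in H^2(B)$, $\xi\in L^2(B)$ and $\xi\in\partial\Psi_0(\p)$ a.e. Then
\[
 \partial_\alpha\Psi_0(\p)=\xi\cdot\partial_\alpha\p,\qquad \int_B\xi\cdot\partial_\alpha(\chi^2\partial_\alpha\p)\le0\quad\text{for all }\chi\in C_0^\infty(B)\text{ and each }\alpha .
\]
\item[(iii)] For $\kappa>0$ and $F\in L^2(\Omega)$ there are unique $\p=:\mathcal R(F)\in H^2_\nu$ and $\xi\in L^2(\Omega)$ with $\kappa\p-\Delta\p+\xi=F$ and $\xi\in\partial\Psi_0(\p)$ a.e. Moreover,
\[
 (\mathcal R(F_1)-\mathcal R(F_2),F_1-F_2)\ge\kappa\|\mathcal R(F_1)-\mathcal R(F_2)\|_2^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is the subgradient inequality at the point $q+\varrho\xi/|\xi|$.

(ii) Let $D^s$ be the difference quotient in the direction $e_\alpha$ with step $s>0$. Then $D^s\Psi_0(\p)$ lies between $\xi\cdot D^s\p$ and $\xi(\cdot+se_\alpha)\cdot D^s\p$. Both converge to $\xi\cdot\partial_\alpha\p$ in $L^1_{\loc}$. By monotonicity, $\int\xi\cdot D^{-s}(\chi^2D^s\p)=-\int\chi^2D^s\xi\cdot D^s\p\le0$, and we let $s\to0$.

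(iii) This is classical, cf.~\cite{Bre73}. Replace $\partial\Psi_0$ by its Yosida approximation, and test with $-\Delta\p$ and with $\p-p$, where $p$ minimizes $\Psi_0$. This bounds $\p$ in $H^2$ and $\xi$ in $L^2$, and the limit is identified by maximal monotonicity. The inequality and uniqueness follow by testing the difference of two equations.
\end{proof}

\medskip\noindent{\bf An interpolation inequality:}
The next proof is Hedberg's argument \cite{Hed72}.

\begin{lemma}\label{lem:hedberg}
If $z\in H^1(\R^3)$ and $\int_{B_s(y)}|z|^2\le\theta s$ for all balls $B_s(y)$, then $\|z\|_4^4\le C\theta\|\nabla z\|_2^2$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the maximal operator. Comparing $z(y)$ with its mean on $B_s(y)$ gives $|z(y)|\le Cs\,\mathcal M|\nabla z|(y)+C\theta^{1/2}s^{-1}$ for almost all $y$ and all $s>0$. Minimizing in $s$ yields $|z|^4\le C\theta(\mathcal M|\nabla z|)^2$, and $\mathcal M$ is bounded on $L^2$.
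\end{proof}

\medskip\noindent{\bf Weak limits at fixed times:}
The following fact is known from the theory of Young measures, cf.~\cite{RS06}. We give a direct proof.

\begin{lemma}\label{lem:cluster}
Let $H$ be a separable Hilbert space and $f_m\rightharpoonup f$ in $L^2(0,T;H)$. For almost every $t$, the set of weak limits of subsequences of $(f_m(t))$ is not empty, and its closed convex hull contains $f(t)$.
\end{lemma}
\begin{proof}
For $R\in\mathbb N$ let $\theta_m^R$ be the characteristic function of $\{t:\|f_m(t)\|\le R\}$. Along a subsequence, $(\theta_m^R,\theta_m^Rf_m)\rightharpoonup(\theta^R,f^R)$ in $L^2(0,T;\R\times H)$ for every $R$. By Chebyshev's inequality, $\|1-\theta^R\|_{L^1(0,T)}+\|f-f^R\|_{L^1(0,T;H)}\le C/R$. Hence $(\theta^R,f^R)\to(1,f)$ a.e.\ along a sequence $R\to\infty$. By Mazur's lemma, each $(\theta^R,f^R)$ is an a.e.\ limit of convex combinations of the tails of its approximating sequence.

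Fix $t$ outside the exceptional null sets. Let $\zeta\in H$ and $c\in\R$ be such that $(\zeta,\cdot)_H\le c$ on the set in question. By weak compactness, $\limsup_m\theta_m^R(t)\big((\zeta,f_m(t))_H-c\big)\le0$. Thus $(\zeta,f^R(t))_H\le c\,\theta^R(t)$, and in the limit $(\zeta,f(t))_H\le c$. The choice $\zeta=0$, $c=-1$ shows that the set is not empty. The Hahn--Banach theorem completes the proof.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

\subsection{Assumptions and definition of weak solutions}

\begin{assumption}\label{ass}
Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain. Let $K\subset\R^n$, $n\ge1$, be compact and convex with nonempty interior.
\begin{enumerate}
\item[(i)] $\rho(p)=\rho_*+b\cdot p$ is positive on $K$.
\item[(ii)] $\eta\colon K\to(0,\infty)$ and $\Mo\colon K\to\R^{n\times n}$ are continuous, and $\Mo(p)$ is symmetric and positive definite.
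\item[(iii)] $g$ is smooth, symmetric and positive definite in a neighbourhood of $K$.
\item[(iv)] $\Psi=\Psi_0+\Psi_1$ with $\Psi_0$ as in Lemma~\ref{lem:convex} and $\Psi_1\in C^2(\R^n)$.
\end{enumerate}
\end{assumption}

Adding a constant, we may assume $\Psi_1\ge0$ on $K$.

\begin{remark}
\begin{enumerate}
\item[(i)] On the simplex $K=\{p:p^i\ge0,\ p^1+\dots+p^n\le1\}$ the energy \eqref{GNS} is admissible for all $\sigma_{ij}>0$. Indeed, if $X^1+\dots+X^{n+1}=0$ and $p^iX^j=p^jX^i$ for all $i,j$, then summation over $j$ gives $X^i=0$.
\item[(ii)] On the simplex, $\Psi_0$ may be the indicator function of $K$ or, up to a constant, the entropy $\theta\sum_{i=1}^{n+1}p^i\ln p^i$ with $\theta>0$. In the second case $\xi\in\partial\Psi_0(p)$ means that $p$ is an interior point and $\xi=\Psi_0'(p)$.
\item[(iii)] The surfactant energy $(1-\theta\p^2)|\nabla\p^1|^2+\sigma|\nabla\p^2|^2$ on $K=[-1,1]\times[0,1]$ is admissible for $\theta<1$ and $\sigma>0$.
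\end{enumerate}
\end{remark}

For $\p\in H^1(\Omega;K)$ and $\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$ we put
\[
 \mathfrak a(\p;\zeta)=\int_\Omega\Big(g_{ij}(\p)\nabla\p^i\cdot\nabla\zeta^j+\tfrac12\zeta^l\partial_lg_{ij}(\p)\nabla\p^i\cdot\nabla\p^j\Big)dx .
\]
The total energy is $\Etot(\p,\bv)=\frac12\int_\Omega\rho(\p)|\bv|^2dx+E(\p)$.

\begin{definition}\label{def}
A weak solution of \eqref{sys1}--\eqref{sys5} consists of functions
\begin{align*}
 &\bv\in BC_w([0,\infty);L^2_\sigma)\cap L^2(0,\infty;V_2),&&\p\in BC_w([0,\infty);H^1(\Omega)),\\
 &\mu\in L^2_{\uloc}([0,\infty);H^1(\Omega)),\quad\nabla\mu\in L^2(Q),&&\xi\in L^2_{\uloc}([0,\infty);L^1(\Omega))
\end{align*}
with $\p\in K$ and $\xi\in\partial\Psi_0(\p)$ a.e.\ in $Q$ and $(\bv,\p)(0)=(\bv_0,\p_0)$, such that the following holds. First,
\begin{align}
 \int_Q\big(-\rho\bv\cdot\partial_t\bpsi-\bv\otimes(\rho\bv+\bJ):\nabla\bpsi+2\eta(\p)D\bv:D\bpsi\big)&=\int_Q\mu_i\nabla\p^i\cdot\bpsi,\label{w1}\\
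 \int_Q\big(\p\cdot\partial_t\zeta+(\p\otimes\bv-\Mo(\p)\nabla\mu):\nabla\zeta\big)&=0\label{w2}
\end{align}
for all solenoidal $\bpsi\in C_0^\infty(Q)$ and all $\zeta\in C_0^\infty(0,\infty;H^1(\Omega))$. Second, at almost every time,
\begin{equation}\label{w3}
 \mathfrak a(\p;\zeta)+\int_\Omega(\xi+\Psi_1'(\p))\cdot\zeta\,dx=(\mu,\zeta)\quad\text{for all }\zeta\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
Third, for $s=0$ and all $t\ge s$,
\begin{equation}\label{w4}
 \Etot(\p(t),\bv(t))+\int_s^t\!\!\int_\Omega\big(2\eta(\p)|D\bv|^2+\Mo(\p)\nabla\mu:\nabla\mu\big)\le\Etot(\p(s),\bv(s)).
\end{equation}
\end{definition}

\subsection{Existence theorems}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, let $\bv_0\in L^2_\sigma$, and let $\p_0\in H^1(\Omega;K)$ have its mean value in the interior of $K$. Then \eqref{sys1}--\eqref{sys5} has a weak solution with the following property. For almost every $t$ there is a compact set $\Sigma_t\subset\ol\Omega$ with $\mathcal H^{d-2}(\Sigma_t)<\infty$ such that $\p(t)$ is of class $H^2$ near every point of $\ol\Omega\setminus\Sigma_t$.
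\end{theorem}

For three phases, or two phases and a surfactant, there is no exceptional set.

\begin{theorem}\label{thm:three}
If $n=2$, the solution in Theorem~\ref{thm:main} can be chosen such that in addition:
\begin{enumerate}
\item[(i)] $\p(t)\in H^2_\nu$ and $\xi(t)\in L^2(\Omega)$ for almost every $t$;
\item[(ii)] the right-hand side of \eqref{w1} equals $\int_Qg_{ij}(\p)\nabla\p^i\otimes\nabla\p^j:\nabla\bpsi$;
\item[(iii)] \eqref{w4} holds for almost all $s>0$ and all $t\ge s$.
\end{enumerate}
\end{theorem}

\begin{remark}
The capillary force in \eqref{w1} has the same form as in the definition of weak solutions in \cite{ADG13}. For $n\ge3$ we do not claim the assertions of Theorem~\ref{thm:three}. An analogue of (ii) can fail for weak limits of stationary harmonic maps \cite{DLL03}. Anisotropic energies, singular matrices $g$ and degenerate mobilities are not covered.
\end{remark}

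We now reformulate \eqref{w3}. For $c>0$, the substitution of $c\p$, $\mu/c$, $g/c^2$, $c^2\Mo$, $b/c$ for $\p$, $\mu$, $g$, $\Mo$, $b$, with $K$ and $\Psi$ rescaled accordingly, preserves the problem. So we may assume that $g-I$ is positive definite near $K$. We extend $g-I$ from a neighbourhood of $K$ to a smooth Riemannian metric on a large torus. By Nash's theorem \cite{Nas56}, every smooth compact Riemannian manifold has a smooth isometric embedding into some $\R^L$. Hence there is a smooth periodic map $A\colon\R^n\to\R^L$ with
\[
 g_{ij}=\delta_{ij}+\partial_iA\cdot\partial_jA\quad\text{near }K .
\]
The chain rule gives
\begin{align}
 E(\p)&=\int_\Omega\Big(\tfrac12|\nabla\p|^2+\tfrac12|\nabla A(\p)|^2+\Psi(\p)\Big)dx,\nonumber\\
 \mathfrak a(\p;\zeta)&=(\nabla\p,\nabla\zeta)+\big(\nabla A(\p),\nabla(DA(\p)\zeta)\big).\label{aA}
\end{align}
For $0<\e\le1$ and $\p\in H^1(\Omega;K)$ we define the relaxed energy
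\begin{equation}\label{relaxed}
 E_\e(\p)=\min_{u\in H^1(\Omega)}\int_\Omega\Big(\tfrac12|\nabla\p|^2+\tfrac12|\nabla u|^2+\tfrac1{2\e}|u-A(\p)|^2+\Psi(\p)\Big)dx\le E(\p).
\end{equation}
The minimizer $u=u_\e[\p]\in H^2_\nu$ solves $u-\e\Delta u=A(\p)$. Therefore $|u|\le\max_K|A|$ by the maximum principle, and $\|u_\e[\p]-u_\e[\p']\|_2\le C\|\p-\p'\|_2$ with $C$ independent of $\e$.

The penalized version of \eqref{w3}, with $f$ in place of $\mu-\Psi_1'(\p)$, is
\begin{equation}\label{P}
 -\Delta\p+\xi-DA(\p)^Tw=f,\qquad\Delta u=w:=\frac{u-A(\p)}\e,\qquad\xi\in\partial\Psi_0(\p).
\end{equation}
By a solution we always mean one with $\p,u\in H^2_\nu$ and $\xi,f\in L^2(\Omega)$. We abbreviate
\[
 U=(\p,u),\qquad W=\frac{|u-A(\p)|^2}{2\e},\qquad e=\frac12|\nabla U|^2+W ,
\]
so that $\int_\Omega e\le E_\e(\p)$. Every solution satisfies
\begin{equation}\label{Pw}
 (\nabla\p,\nabla\zeta)+\big(\nabla u,\nabla(DA(\p)\zeta)\big)+(\xi,\zeta)=(f,\zeta)\quad\text{for all }\zeta\in H^1(\Omega)\cap L^\infty(\Omega).
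\end{equation}
Let $\ol{B_\varrho(q)}\subset K$. We take $\zeta=\p-q$ and use Lemma~\ref{lem:convex}(i), and then we take $\zeta$ constant. This gives
\begin{equation}\label{L1}
 \varrho\|\xi\|_1\le C\Big(1+\int_\Omega e\Big)+(f,\p-q),\qquad\Big|\int_\Omega f\Big|\le\|\xi\|_1+C\int_\Omega e
\end{equation}
with $C$ independent of $\e$.

\section{Implicit time discretization}\label{sec:discrete}

\subsection{Definition of the time-discrete problem}

Let $0<\e\le1$ and choose the time step $h=\e^2$. Put $G(p,z)=\frac1{2\e}|z-A(p)|^2+\Psi_1(p)$. There is $C_0>0$ such that the Hessian of $G$ is bounded by $\kappa:=C_0/\e$ for $p\in K$ and $|z|\le\max_K|A|$.

Let $\bv_k\in L^2_\sigma$ and $\p_k\in H^1(\Omega;K)$ with $(\p_k)_\Omega=(\p_0)_\Omega$ be given, and set $\rho_k=\rho(\p_k)$ and $u_k=u_\e[\p_k]$. We look for $\bv\in V_4$, $\p\in H^2_\nu$, $\mu\in H^1(\Omega)$ and $\xi\in L^2(\Omega)$ such that
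\begin{align}
 &\Big(\frac{\rho\bv-\rho_k\bv_k}h,\bpsi\Big)-(\bv\otimes\bq,\nabla\bpsi)+\big(2\eta(\p_k)D\bv+h|D\bv|^2D\bv,D\bpsi\big)\nonumber\\
 &\hspace{7cm}=-(\p_k\otimes\bpsi,\nabla\mu),\label{d1}\\
 &\Big(\frac{\p-\p_k}h,\zeta\Big)=\big(\p_k\otimes\bv-\Mo(\p_k)\nabla\mu,\nabla\zeta\big),\label{d2}\\
 &\mu=-\Delta\p+\xi+\partial_pG(\p_k,u_k)+\kappa(\p-\p_k),\qquad\xi\in\partial\Psi_0(\p),\label{d3}
\end{align}
for all $\bpsi\in V_4$ and $\zeta\in H^1(\Omega)$. Here $\rho=\rho(\p)$, and $\bq=\rho_k\bv-b_i\Mo^{ij}(\p_k)\nabla\mu_j$ is the discrete mass flux. As in \cite{ADG13}, momentum is transported by the same flux as mass. The cubic term only serves to make $\bv$ an admissible test function, since $V_4\hookrightarrow L^\infty(\Omega)$.

\begin{remark}
Constant test functions in \eqref{d2} give $\p_\Omega=(\p_k)_\Omega$. Test functions $b\,\zeta$ with scalar $\zeta$ give the discrete mass balance
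\begin{equation}\label{mass}
 \Big(\frac{\rho-\rho_k}h,\zeta\Big)=(\bq,\nabla\zeta)\quad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
\end{remark}

\begin{lemma}\label{lem:mu}
Let $(\bv,\p,\mu,\xi)$ solve \eqref{d2}--\eqref{d3} and let $u=u_\e[\p]$. Then $(\p,u,\xi)$ solves \eqref{P} with
\[
 f=\mu-\Psi_1'(\p)-\res,\qquad\text{where }\|\res\|_2\le C\e^{-1}\|\p-\p_k\|_2 .
\]
If $E_\e(\p)\le E_*$, then $\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|_2+\|\res\|_2)$. The constants may depend on $E_*$ and $(\p_0)_\Omega$, but not on $\e$ or $k$.
\end{lemma}
\begin{proof}
Put $\res=\partial_pG(\p_k,u_k)-\partial_pG(\p,u)+\kappa(\p-\p_k)$. The first claim follows from $\partial_pG(\p,u)=-DA(\p)^Tw+\Psi_1'(\p)$, the bound on the Hessian of $G$, and $\|u-u_k\|_2\le C\|\p-\p_k\|_2$.

For the second claim we use \eqref{L1} with $q=\p_\Omega=(\p_0)_\Omega$. By Poincar\'e's inequality, $(f,\p-q)\le C(1+\|\nabla\mu\|_2+\|\res\|_2)$. So the same bound holds for $\|\xi\|_1$, for $|f_\Omega|$ and for $|\mu_\Omega|$.
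\end{proof}

\subsection{Existence of a solution of the time-discrete problem}

Let $\mathcal E_\e(\p,\bv)=\frac12\int_\Omega\rho(\p)|\bv|^2dx+E_\e(\p)$.

\begin{lemma}\label{lem:discrete}
Problem \eqref{d1}--\eqref{d3} has a solution, and this solution satisfies
\begin{multline}\label{denergy}
 \mathcal E_\e(\p,\bv)+\frac\kappa2\|\p-\p_k\|_2^2\\
 +h\int_\Omega\big(2\eta(\p_k)|D\bv|^2+h|D\bv|^4+\Mo(\p_k)\nabla\mu:\nabla\mu\big)dx\le\mathcal E_\e(\p_k,\bv_k).
\end{multline}
\end{lemma}
\begin{proof}
In this proof constants may depend on $\e$ and $k$. Let $\bar\bv\in L^2_\sigma$ be given.

\emph{Step 1.} We solve \eqref{d2}--\eqref{d3} with $\bar\bv$ in place of $\bv$. With the bounded function $F_k=\kappa\p_k-\partial_pG(\p_k,u_k)$, relation \eqref{d3} reads $\p=\mathcal R(\mu+F_k)$. So we have to solve $\langle\mathcal B\mu,\zeta\rangle=(\p_k\otimes\bar\bv,\nabla\zeta)$, where
\[
 \langle\mathcal B\mu,\zeta\rangle=h^{-1}(\mathcal R(\mu+F_k)-\p_k,\zeta)+(\Mo(\p_k)\nabla\mu,\nabla\zeta).
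\]
By Lemma~\ref{lem:convex}(iii), $\mathcal B\colon H^1(\Omega)\to H^1(\Omega)'$ is monotone and Lipschitz continuous.

Testing \eqref{d3} with $\p-q$, $q\in K$, and using Lemma~\ref{lem:convex}(i) gives $(\mu,\p-q)\ge-C$. Fix $\varrho>0$ such that the closed ball of radius $\varrho$ around $(\p_k)_\Omega$ lies in $K$. Choose $q$ in this ball with $\mu_\Omega\cdot(q-(\p_k)_\Omega)=\varrho|\mu_\Omega|$. Then
\[
 (\p-\p_k,\mu)\ge\varrho|\Omega||\mu_\Omega|-C\|\nabla\mu\|_2-C .
\]
Hence $\langle\mathcal B\mu,\mu\rangle-(\p_k\otimes\bar\bv,\nabla\mu)\to\infty$ as $\|\mu\|_{H^1}\to\infty$, and a solution exists. For two data $\bar\bv$, $\bar\bv'$, we test the difference of the equations with $\mu-\mu'$ and obtain
\[
 \|\p-\p'\|_2+\|\nabla\mu-\nabla\mu'\|_2\le C\|\bar\bv-\bar\bv'\|_2 .
\]
So $\p$ and $\nabla\mu$ are unique and depend continuously on $\bar\bv$.

By Taylor's formula and the choice of $\kappa$,
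\[
 \big(\partial_pG(\p_k,u_k)+\kappa(\p-\p_k)\big)\cdot(\p-\p_k)\ge G(\p,u_k)-G(\p_k,u_k)+\tfrac\kappa2|\p-\p_k|^2 .
\]
We test \eqref{d3} with $\p-\p_k$ and \eqref{d2} with $\mu$. We use the convexity of $\Psi_0$ and of the Dirichlet integral, and take $u_k$ as a competitor in \eqref{relaxed}. The result is
\begin{equation}\label{free}
 E_\e(\p)+\tfrac\kappa2\|\p-\p_k\|_2^2+h(\Mo(\p_k)\nabla\mu,\nabla\mu)\le E_\e(\p_k)+h(\p_k\otimes\bar\bv,\nabla\mu).
\end{equation}

\emph{Step 2.} Define $\rho$ and $\bq$ from $\bar\bv$ and the solution of Step 1, so that \eqref{mass} holds. For $\bv\in V_4$ we take $\zeta=|\bv|^2/2$ in \eqref{mass} and get
\begin{equation}\label{skew}
 h^{-1}(\rho\bv,\bv)-(\bv\otimes\bq,\nabla\bv)=\frac1{2h}\int_\Omega(\rho+\rho_k)|\bv|^2dx .
\end{equation}
Thus, by Korn's inequality, the left-hand side of \eqref{d1} defines a continuous, bounded, strictly monotone and coercive operator $V_4\to V_4'$. Let $\bv=\mathcal K(\bar\bv)$ be the unique solution of \eqref{d1}. Testing with $\bv$ and using \eqref{skew} gives
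\begin{multline}\label{kin}
 \frac12\int_\Omega\big(\rho|\bv|^2-\rho_k|\bv_k|^2+\rho_k|\bv-\bv_k|^2\big)dx\\
 +h\int_\Omega\big(2\eta(\p_k)|D\bv|^2+h|D\bv|^4\big)dx=-h(\p_k\otimes\bv,\nabla\mu).
\end{multline}
In particular, $\mathcal K$ maps bounded subsets of $L^2_\sigma$ into bounded subsets of $V_4$.

For two data $\bar\bv$, $\bar\bv'$ in a bounded set we subtract the equations and test with $\bv-\bv'$. By \eqref{skew} and the bound in $V_4$,
\[
 \|\bv-\bv'\|_2^2\le C\big(\|\rho-\rho'\|_2+\|\bq-\bq'\|_2+\|\nabla\mu-\nabla\mu'\|_2\big)\le C\|\bar\bv-\bar\bv'\|_2 .
\]
So $\mathcal K\colon L^2_\sigma\to L^2_\sigma$ is continuous and compact.

\emph{Step 3.} Let $\bar\bv=\lambda\bv$ with $\bv=\mathcal K(\bar\bv)$ and $0\le\lambda\le1$. We add \eqref{free} and $\lambda$ times \eqref{kin}. The coupling terms cancel, and we obtain $\lambda\|\bv\|_2^2\le C$. Hence $\|\bar\bv\|_2^2\le C$. By the Leray--Schauder principle \cite{Zei86}, $\mathcal K$ has a fixed point. For $\lambda=1$ the same sum yields \eqref{denergy}.
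\end{proof}

\section{Compactness for the penalized system}\label{sec:elliptic}

\subsection{Local estimates}

We first reduce to an interior problem in three dimensions. For $x_0\in\Omega$ let $\Phi(y)=x_0+y$. For $x_0\in\partial\Omega$ let $X$ be a local parametrization of $\partial\Omega$ with $X(0)=x_0$ and $DX(0)$ isometric, and let
\[
 \Phi(y',y_d)=X(y')-|y_d|\,\nu(X(y')).
\]
If $d=2$, we regard $\Phi$ as a function of three variables which does not depend on $y_3$. In all cases $\Phi$ is a Lipschitz map from a small ball $B=B_{r_*}(0)\subset\R^3$ to $\ol\Omega$, and it maps open sets to relatively open sets.

For $F\in H^2_\nu$ we have $F\circ\Phi\in H^2(B)$, because even reflection preserves $H^2$ under the Neumann condition. In normal coordinates the metric has no mixed normal-tangential entries, so its reflection is Lipschitz continuous. Therefore
\[
 (\Delta F)\circ\Phi=\La(F\circ\Phi),\qquad\La=\Div(\gamma\nabla\,\cdot\,)+\beta\cdot\nabla ,
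\]
where $\gamma$ is a symmetric Lipschitz matrix field and, for some $\Lambda\ge1$,
\[
 \gamma(0)=I,\qquad\Lambda^{-1}I\le\gamma\le\Lambda I,\qquad|\nabla\gamma|+|\beta|\le\Lambda .
\]

We compose a solution of \eqref{P} with $\Phi$ and keep the notation. The density $e$ is now formed with the gradient in $y$. Then $U\in H^2(B)$, $|U|\le C$, and
\begin{equation}\label{local}
 \La\p=\xi-DA(\p)^Tw-f,\qquad\La u=w\quad\text{in }B .
\end{equation}
With $P=\Psi_0(\p)$, which is bounded, Lemma~\ref{lem:convex}(ii) gives
\begin{equation}\label{stat}
 \La U\cdot\partial_\alpha U=\partial_\alpha(W+P)-f\cdot\partial_\alpha\p,\qquad\alpha=1,2,3 .
\end{equation}
Let $R\ge\|f\|_{L^2(B)}$, and set
\[
 \Theta(y,r)=\frac1r\int_{B_r(y)}e,\qquad\omega(r)=r^{1/2}(1+R^2).
\]
The radial derivative with respect to the origin is denoted by $\rad$. In the next two lemmas, the constants depend only on $\Lambda$, $A$, $K$ and $\Psi_0$, unless stated otherwise. In particular they do not depend on $\e$.

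\begin{lemma}\label{lem:mono}
There are $C_1\ge1$ and $r_1\in(0,1]$ such that for $B_r(y)\subset B$ and $0<s\le r\le r_1$,
\begin{equation}\label{mono1}
 \Theta(y,s)\le C_1\big(\Theta(y,r)+\omega(r)\big).
\end{equation}
If the centre is the origin, then also
\begin{align}
 \int_{B_{r/2}(0)}\frac{|\rad U|^2+W}{|y|}\,dy&\le C_1\big(\Theta(0,r)+\omega(r)\big),\label{mono2}\\
 \int_{\partial B_s(0)}e&\ge\tfrac12\Theta(0,s)-C_1\omega(s)\quad\text{for almost all }s\le r.\label{mono3}
\end{align}
\end{lemma}
\begin{proof}
Consider first balls around the origin. Let $I(s)=\int_{B_s}e$, $\Theta(s)=I(s)/s$, and
\[
 D(s)=\int_{\partial B_s}|\rad U|^2+\frac2s\int_{B_s}W .
\]
We multiply \eqref{stat} by $y_\alpha$, sum over $\alpha$, and integrate by parts over $B_s$. For $\La=\Delta$ the left-hand side becomes
\[
 s\int_{\partial B_s}\big(|\rad U|^2-\tfrac12|\nabla U|^2\big)+\frac12\int_{B_s}|\nabla U|^2 .
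\]
Since $|\gamma-I|\le Cs$ on $B_s$, the general operator $\La$ changes this by at most $Cs(sI'+I)$. The right-hand side becomes $s\int_{\partial B_s}W-3\int_{B_s}W$, up to an error of at most $Cs^3+CsRI^{1/2}$. Hence, for almost all $s$,
\[
 |sI'-I-sD|\le Cs(sI'+I)+Cs^3+CsRI^{1/2}.
\]
We use $sRI^{1/2}\le s^{1/2}I+s^{3/2}R^2$ and divide by $1+Cs$. For small $s$ this gives
\[
 sI'\ge(1-Cs^{1/2})I+\tfrac12sD-Cs\,\omega(s).
\]
This implies \eqref{mono3}, and it can be written as
\[
 \Theta'\ge-Cs^{-1/2}\Theta+\frac D{2s}-Cs^{-1/2}(1+R^2).
\]
Multiplying by $\exp(2Cs^{1/2})$ and integrating, we find
\[
 \Theta(s)+\int_s^r\frac{D(\tau)}\tau\,d\tau\le C\big(\Theta(r)+\omega(r)\big).
\]
This is \eqref{mono1} for the origin. It also gives \eqref{mono2}, because
\[
 \int_0^r\frac{D(\tau)}\tau\,d\tau=\int_{B_r}\Big(\frac{|\rad U|^2}{|y|}+2W\Big(\frac1{|y|}-\frac1r\Big)\Big)dy .
\]

For another centre $y_0$ we use the variable $\gamma(y_0)^{-1/2}(y-y_0)$. This changes $\Lambda$, $R$, $e$ and the radii only by factors depending on $\Lambda$, and it yields \eqref{mono1} for $s\le r/\Lambda$. For $s\ge r/\Lambda$ the inequality is trivial.
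\end{proof}

\begin{lemma}\label{lem:reg}
There are $\delta,C>0$, and $r_0>0$ depending also on $R$, with the following property. If $B_r(y)\subset B$, $r\le r_0$ and $\Theta(y,r)\le\delta$, then
\[
 r\int_{B_{r/8}(y)}|\nabla^2U|^2\le C .
\]
\end{lemma}
\begin{proof}
Let $\chi\in C_0^\infty(B)$. We multiply \eqref{local} by $Z=\sum_\alpha\partial_\alpha(\chi^2\partial_\alpha U)\in L^2(B)$. Two integrations by parts, justified by approximating $U$ in $H^2$, and Young's inequality give
\[
 \int\La U\cdot Z\ge\frac1{2\Lambda}\int\chi^2|\nabla^2U|^2-C\int(\chi^2+|\nabla\chi|^2)|\nabla U|^2 .
\]
The contribution of $\xi$ to the right-hand side is nonpositive by Lemma~\ref{lem:convex}(ii). Since $w\in H^1(B)\cap L^\infty(B)$ and $\e\partial_\alpha w=\partial_\alpha u-DA(\p)\partial_\alpha\p$, the penalty terms contribute
\begin{align*}
 \int(-DA(\p)^Tw,w)\cdot Z&=-\int\chi^2\Big(\e|\nabla w|^2-\sum_\alpha w\cdot D^2A(\p)(\partial_\alpha\p,\partial_\alpha\p)\Big)\\
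 &\le C\int\chi^2|w||\nabla\p|^2 .
\end{align*}
Moreover, $|w|=|\La u|\le C(|\nabla^2u|+|\nabla u|)$. Therefore
\begin{equation}\label{bochner}
 \int\chi^2|\nabla^2U|^2\le C\int\chi^2\big(|f|^2+|\nabla\p|^4\big)+C\int(\chi^2+|\nabla\chi|^2)|\nabla U|^2 .
\end{equation}

Let $\delta\le1$, to be fixed below, and choose $r_0\le r_1$ with $\omega(r_0)\le\delta$. By \eqref{mono1},
\[
 \Theta(y',s)\le3C_1\delta\quad\text{for }y'\in B_{r/4}(y),\ s\le r/2 .
\]
Let $r/8\le a<a'\le r/4$. Choose cut-off functions $0\le\chi\le\tilde\chi\le1$ supported in $B_{a'}(y)$, with gradients bounded by $C/(a'-a)$, such that $\chi=1$ on $B_a(y)$ and $\tilde\chi=1$ on the support of $\chi$.

The function $z=\tilde\chi\nabla\p$ satisfies the hypothesis of Lemma~\ref{lem:hedberg} with $\theta=C\delta$. Indeed, a ball of radius $s\le r/4$ which meets $B_{r/4}(y)$ lies in some $B_{2s}(y')$ with $y'\in B_{r/4}(y)$. For $s>r/4$ we use $\int|z|^2\le2\delta r$. So \eqref{bochner} and Lemma~\ref{lem:hedberg} give
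\[
 \int_{B_a(y)}|\nabla^2U|^2\le C_2\delta\int_{B_{a'}(y)}|\nabla^2U|^2+\frac{Cr}{(a'-a)^2}+CR^2 ,
\]
with $C_2$ independent of $\delta$. Fix $\delta$ with $C_2\delta\le1/2$. The integrals are finite because $U\in H^2(B)$. The usual iteration \cite[Chapter V, Lemma 3.1]{Gia83} yields $\int_{B_{r/8}(y)}|\nabla^2U|^2\le C(r^{-1}+R^2)$. Finally, $rR^2\le\omega(r)\le1$.
\end{proof}

\subsection{Passage to the limit}

Consider a sequence of solutions $(\p_m,u_m,\xi_m)$ of \eqref{P}, with parameters $\e_m\in(0,1]$ and right-hand sides $f_m$, such that
\begin{equation}\label{hyp}
 \sup_m\Big(\int_\Omega e_m+\|f_m\|_2\Big)<\infty .
\end{equation}
We call $x\in\ol\Omega$ regular if $(U_m)$ is bounded in $H^2(\Omega\cap B_s(x))$ for some $s>0$. The remaining points form a compact set $\Sigma$. By Lemma~\ref{lem:reg}, in every chart,
\begin{equation}\label{lower}
 \Phi(y)\in\Sigma\quad\Longrightarrow\quad\limsup_{m\to\infty}\Theta_m(y,r)\ge\delta\ \text{ for all sufficiently small }r .
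\end{equation}

\begin{proposition}\label{prop:limit}
Assume \eqref{hyp}, $\e_m\to0$, $\p_m\to\p$ in $L^2(\Omega)$ and $f_m\rightharpoonup f$ in $L^2(\Omega)$. Then there is $\xi\in L^1(\Omega)$ with $\xi\in\partial\Psi_0(\p)$ a.e.\ and
\begin{equation}\label{limiteq}
 \mathfrak a(\p;\zeta)+\int_\Omega\xi\cdot\zeta\,dx=(f,\zeta)\quad\text{for all }\zeta\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
Moreover, $\p$ is of class $H^2$ near every point of $\ol\Omega$ outside a compact set of finite $\mathcal H^{d-2}$-measure.
\end{proposition}
\begin{proof}
Choose finitely many charts such that the sets $\Phi(B_{r_*/4})$ cover $\ol\Omega$. We pass to a subsequence such that, in each chart, $e_m\,dy$ converges weakly-$*$ to a finite measure $\lambda$. Let $\Sigma$ belong to this subsequence, and let $\Sigma'=\Phi^{-1}(\Sigma)\cap B_{r_*/2}$. By \eqref{lower}, $\lambda(\ol{B_r(y)})\ge\delta r$ for $y\in\Sigma'$ and small $r$. Vitali's covering lemma gives $\mathcal H^1(\Sigma')\le C\lambda(B)/\delta$. For $d=3$ we conclude that $\mathcal H^1(\Sigma)<\infty$. For $d=2$ the set $\Sigma'$ consists of segments in the direction $e_3$, so $\Sigma$ is finite.

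Since $\|u_m-A(\p_m)\|_2^2\le C\e_m$, we have $U_m\rightharpoonup(\p,A(\p))$ in $H^1(\Omega)$. Near every regular point the sequence is bounded in $H^2$. There it converges strongly in $H^1$, and its limit is of class $H^2$. By \eqref{P}, $w_m$ and $\xi_m$ are bounded in $L^2$ near regular points. So, along a subsequence, $\xi_m\rightharpoonup\xi$ in $L^2$ on compact subsets of $\ol\Omega\setminus\Sigma$. Maximal monotonicity gives $\xi\in\partial\Psi_0(\p)$ a.e. By \eqref{L1}, $\|\xi_m\|_1$ is bounded, and hence $\xi\in L^1(\Omega)$.

We can now pass to the limit in \eqref{Pw} for every $\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$ which vanishes near $\Sigma$. By \eqref{aA} this gives \eqref{limiteq} for such $\zeta$.

A compact set of finite $\mathcal H^{d-2}$-measure has zero $H^1$-capacity. For $d=3$ see \cite[Section 4.7]{EvG92}, and for $d=2$ use logarithmic cut-off functions. So there are Lipschitz functions $0\le\theta_j\le1$ which equal $1$ near $\Sigma$ and tend to $0$ in $H^1(\Omega)$ and a.e. For arbitrary $\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$, the functions $(1-\theta_j)\zeta$ converge to $\zeta$ in $H^1(\Omega)$ and boundedly a.e. Since $|\nabla\p|^2$ and $\xi$ are integrable, \eqref{limiteq} follows.
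\end{proof}

\subsection{The case of three components}

\begin{lemma}\label{lem:liouville}
Let $n=2$, and let $V=(\phi,z)\colon\R^2\to K\times\R^L$ be bounded, with $V\in H^2_{\loc}(\R^2)$ and $\nabla V\in L^2(\R^2)$. Assume that
\begin{equation}\label{bubble}
 \Delta V\cdot\partial_\alpha V=0\ \text{ a.e.\ for all }\alpha,\qquad\text{and either }z=A(\phi)\text{ or }\Delta z=0 .
\end{equation}
Then $V$ is constant.
\end{lemma}
\begin{proof}
Let $\partial,\bar\partial$ be the Wirtinger derivatives. The Hopf differential $\partial V\cdot\partial V$ lies in $W^{1,1}_{\loc}$, and $\bar\partial(\partial V\cdot\partial V)=\frac12\Delta V\cdot\partial V=0$. It is an integrable entire function, so it vanishes. Thus $|\partial_1V|=|\partial_2V|$ and $\partial_1V\cdot\partial_2V=0$ a.e.

If $z=A(\phi)$, this says that $\phi$ is weakly conformal with respect to $g$. If $\Delta z=0$, then $z$ is constant, and $\phi$ is weakly conformal with respect to the Euclidean metric. In either case the metric has global isothermal coordinates near $K$, that is, a smooth conformal diffeomorphism $\mathcal Z$ onto an open subset of $\mathbb C$, see \cite{AIM09}.

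The function $F=\mathcal Z(\phi)$ is bounded, weakly conformal and belongs to $H^2_{\loc}(\R^2)$. So at almost every point $\partial F=0$ or $\bar\partial F=0$. The derivatives of an $H^1$-function vanish a.e.\ on its zero set. Hence $\Delta F=4\bar\partial\partial F=4\partial\bar\partial F$ vanishes a.e. By Liouville's theorem $F$ is constant, and so is $V$.
\end{proof}

\begin{proposition}\label{prop:three}
If $n=2$ and \eqref{hyp} holds, then $(U_m)$ is bounded in $H^2(\Omega)$.
\end{proposition}
\begin{proof}
It suffices to show that $\Sigma$ is empty. Suppose that $x_0\in\Sigma$, and work in the chart centred at $x_0$.

\emph{Step 1: Choice of a sphere.} By \eqref{lower}, for every large $\ell$ there is a member of the sequence, denoted by $U_\ell$, with $\Theta_\ell(0,4^{-2\ell})\ge\delta/2$. By \eqref{mono1} and \eqref{hyp}, $\Theta_\ell(0,r)\le C$ for all small $r$. By \eqref{mono2}, one of the $\ell$ radii $4^{-i}$, $\ell<i\le2\ell$, which we call $s_\ell$, satisfies
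\[
 \int_{\{s_\ell<|y|<4s_\ell\}}\Big(\ell\big(|\rad U_\ell|^2+W_\ell\big)+e_\ell\Big)\le Cs_\ell .
\]
We apply the weak type estimate for the one-dimensional maximal function to the integrals of this integrand over spheres. It yields $t_\ell\in(2s_\ell,3s_\ell)$ such that
\begin{equation}\label{shell}
 \int_{\{||y|-t_\ell|<a\}}\Big(\ell\big(|\rad U_\ell|^2+W_\ell\big)+e_\ell\Big)\le Ca\quad\text{for all }0<a\le t_\ell/4 .
\end{equation}
On the other hand, \eqref{mono1} gives $\Theta_\ell(0,\tau)\ge\delta/(4C_1)$ for $s_\ell<\tau<4s_\ell$ and large $\ell$. So by \eqref{mono3} there is $c_0>0$ with
\begin{equation}\label{shelllower}
 \int_{\partial B_\tau(0)}e_\ell\ge c_0\quad\text{for almost all }\tau\in(s_\ell,4s_\ell).
\end{equation}

The function $a\mapsto\max_{|y|=t_\ell}\Theta_\ell(y,a)$ is continuous. It tends to $0$ as $a\to0$, since $e_\ell\in L^3(B)$. Let $a_\ell$ be the largest number in $(0,t_\ell/4]$ such that this function is at most $\delta$ on $(0,a_\ell]$. By Lemma~\ref{lem:reg},
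\begin{equation}\label{H2shell}
 a_\ell\int_{B_{a_\ell/8}(y)}|\nabla^2U_\ell|^2\le C\quad\text{whenever }|y|=t_\ell .
\end{equation}

\emph{Step 2: Rescaling.} Let $V_\ell(y)=U_\ell(y_\ell+b_\ell O_\ell y)$ with points $y_\ell\to0$, scales $b_\ell\to0$ and rotations $O_\ell$. Then $V_\ell$ satisfies \eqref{local} and \eqref{stat} with $\hat\e_\ell=\e_\ell/b_\ell^2$ in place of $\e$. We mark rescaled quantities by a hat. Locally uniformly, $\hat\gamma_\ell\to I$, $\nabla\hat\gamma_\ell\to0$, $\hat\beta_\ell\to0$ and $\hat P_\ell\to0$. Moreover, $\|\hat f_\ell\|_2^2\le b_\ell R^2\to0$.

Suppose that on an open set $\mathcal S$ we have $V_\ell\rightharpoonup V=(\phi,z)$ in $H^2_{\loc}$ and $\hat W_\ell\to0$ in $L^1_{\loc}$. Then $\hat e_\ell\to\frac12|\nabla V|^2$ in $L^1_{\loc}(\mathcal S)$, and \eqref{stat} gives $\Delta V\cdot\partial_\alpha V=0$ in $\mathcal S$. If $\hat\e_\ell$ has a bounded subsequence, then $\hat W_\ell\to0$ implies $z=A(\phi)$. Otherwise $\hat w_\ell\to0$ uniformly, and $\Delta z=0$. So $V$ satisfies \eqref{bubble} in $\mathcal S$.

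\emph{Step 3: $a_\ell/t_\ell\to0$.} Otherwise, along a subsequence, \eqref{H2shell} bounds $V_\ell(y)=U_\ell(t_\ell y)$ in $H^2$ on a fixed shell $\mathcal S$ around the unit sphere. By \eqref{shell}, $\hat W_\ell\to0$ in $L^1(\mathcal S)$, and a weak limit $V$ does not depend on $|y|$. We restrict $V$ to the unit sphere and transfer it to $\R^2$ by stereographic projection. This preserves \eqref{bubble} and the Dirichlet integral. By Lemma~\ref{lem:liouville}, $V$ is constant. Hence $\hat e_\ell\to0$ in $L^1_{\loc}(\mathcal S)$, which contradicts \eqref{shelllower}.

\emph{Step 4: Conclusion.} By Step 3, $a_\ell<t_\ell/4$ for large $\ell$. So there are points $y_\ell$ with $|y_\ell|=t_\ell$ and $\Theta_\ell(y_\ell,a_\ell)=\delta$. We rescale around $y_\ell$ with $b_\ell=a_\ell$ and $O_\ell e_3=y_\ell/t_\ell$. The rescaled spheres converge locally to the plane $\{y_3=0\}$, and the radial direction converges to $e_3$. By \eqref{shell}, $\hat e_\ell$ is bounded in $L^1_{\loc}(\R^3)$, and $|\partial_3V_\ell|^2+\hat W_\ell\to0$ in $L^1_{\loc}(\R^3)$. Along a subsequence, $\hat e_\ell\,dy$ converges weakly-$*$ to a measure $\lambda$ with $\lambda(\ol{B_1(0)})\ge\delta$.

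By \eqref{H2shell}, a subsequence of $V_\ell$ converges weakly in $H^2_{\loc}$ on the slab $\mathcal S=\{|y_3|<1/16\}$. The limit $V$ does not depend on $y_3$. By \eqref{shell} with $a=a_\ell$, the integrals of $|\nabla V|^2$ over compact subsets of $\mathcal S$ are bounded by a common constant. So Lemma~\ref{lem:liouville} applies, $V$ is constant, and $\lambda(\mathcal S)=0$.

Finally we test the rescaled identity \eqref{stat} for $\alpha=3$ with $\zeta\in C_0^\infty(\R^3)$ and integrate by parts. This gives
\[
 \int\hat e_\ell\,\partial_3\zeta=\sum_\alpha\int\partial_3V_\ell\cdot\partial_\alpha V_\ell\,\partial_\alpha\zeta+o(1)\longrightarrow0 .
\]
Thus $\lambda$ is invariant under translations in $y_3$. Since it vanishes on $\mathcal S$, it vanishes identically. This is a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Compactness in time}\label{sec:time}

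Starting from $(\bv_0,\p_0)$, we solve \eqref{d1}--\eqref{d3} successively with Lemma~\ref{lem:discrete}. For $kh<t\le(k+1)h$ let $\bv_\e(t)=\bv_{k+1}$ and $\p_\e^-(t)=\p_k$. Define $\p_\e$, $u_\e$, $\mu_\e$, $\rho_\e$, $\bq_\e$, $f_\e$ and $\res_\e$ in the same way as $\bv_\e$, and let $\bm_\e=P_\sigma(\rho_\e\bv_\e)$. The continuous, piecewise affine interpolants of $\p_k$ and $P_\sigma(\rho_k\bv_k)$ at the times $kh$ are denoted by $\tilde\p_\e$ and $\tilde\bm_\e$. All limits $\e\to0$ are taken along subsequences, and $T<\infty$ is arbitrary.

By \eqref{relaxed}, $\mathcal E_\e(\p_0,\bv_0)\le\Etot(\p_0,\bv_0)$. Summing \eqref{denergy} and using Korn's inequality, we find that the following quantities are bounded:
\begin{gather*}
 \bv_\e\text{ in }L^\infty(0,\infty;L^2_\sigma)\cap L^2(0,\infty;V_2),\qquad h^{1/4}D\bv_\e\text{ in }L^4(Q),\qquad\nabla\mu_\e\text{ in }L^2(Q),\\
 \sup_{t>0}E_\e(\p_\e(t)),\qquad\kappa\sum_k\|\p_{k+1}-\p_k\|_2^2 .
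\end{gather*}
Since $\kappa=C_0/\e$ and $h=\e^2$, Lemma~\ref{lem:mu} gives
\begin{equation}\label{ressmall}
 \|\res_\e\|_{L^2(Q)}^2\le Ch\e^{-2}\kappa^{-1}\le C\e .
\end{equation}
The same lemma then bounds $\mu_\e$ in $L^2_{\uloc}([0,\infty);H^1(\Omega))$. Hence $\bv_\e\rightharpoonup\bv$ in $L^2(0,\infty;V_2)$ and $\mu_\e\rightharpoonup\mu$ in $L^2(0,T;H^1(\Omega))$, and the limits inherit these bounds.

By \eqref{d2}, $\partial_t\tilde\p_\e$ is bounded in $L^2(0,T;H^1(\Omega)')$. So $\tilde\p_\e\to\p$ in $C([0,T];L^2(\Omega))$, where $\p\in BC_w([0,\infty);H^1(\Omega))$, $\p\in K$ and $\p(0)=\p_0$. The values of $\p_\e$ and $\p_\e^-$ at time $t$ are values of $\tilde\p_\e$ at times within distance $h$ of $t$. Therefore
\begin{equation}\label{phiconv}
 \p_\e(t)\to\p(t),\quad\p_\e^-(t)\to\p(t)\quad\text{in }L^2(\Omega),\text{ uniformly on }(0,T].
\end{equation}
It follows that $\rho_\e\bv_\e\rightharpoonup\rho\bv$ and $\bq_\e\rightharpoonup\rho\bv+\bJ$ in $L^2(Q_T)$, and we obtain \eqref{w2}.

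For the velocity we follow \cite[Section 5]{ADG13}, see also Lions \cite{Lio96}. The product $\bv_\e\otimes\bq_\e$ is bounded in $L^2(0,T;L^1(\Omega))$, and $h|D\bv_\e|^3\to0$ in $L^{4/3}(Q)$. By \eqref{d1}, $\partial_t\tilde\bm_\e$ is bounded in $L^{4/3}(0,T;Y')$. The embedding $L^2_\sigma\hookrightarrow V_2'$ is compact. So $\tilde\bm_\e$, and hence also $\bm_\e$, converges uniformly on $(0,T]$ in $V_2'$ to some $\bm\in BC_w([0,\infty);L^2_\sigma)$. We have $\bm=P_\sigma(\rho\bv)$ at almost every time and $\bm(0)=P_\sigma(\rho(\p_0)\bv_0)$. Consequently,
\[
 \int_{Q_T}\rho_\e|\bv_\e|^2=\int_0^T\langle\bm_\e,\bv_\e\rangle\,dt\longrightarrow\int_0^T\langle\bm,\bv\rangle\,dt=\int_{Q_T}\rho|\bv|^2 .
\]
Expanding the square gives $\int_{Q_T}\rho_\e|\bv_\e-\bv|^2\to0$, so $\bv_\e\to\bv$ in $L^2(Q_T)$. Now we can pass to the limit in every term of \eqref{d1}. Since $-(\p\otimes\bpsi,\nabla\mu)=(\mu_i\nabla\p^i,\bpsi)$ for solenoidal test fields, we obtain \eqref{w1}.

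\subsection{Initial data for the velocity}

By the Lax--Milgram lemma, for every $t\ge0$ there is exactly one $\hat\bv(t)\in L^2_\sigma$ with $P_\sigma(\rho(t)\hat\bv(t))=\bm(t)$, and $\|\hat\bv(t)\|_2\le C$. By uniqueness, $\hat\bv=\bv$ at almost every time and $\hat\bv(0)=\bv_0$.

Let $t_j\to t$ and $\hat\bv(t_j)\rightharpoonup\mathbf w$. Since $\rho$ is bounded and continuous with values in $L^2(\Omega)$, we get $P_\sigma(\rho(t)\mathbf w)=\bm(t)$. Thus $\mathbf w=\hat\bv(t)$. So $\hat\bv$ is a weakly continuous representative of $\bv$ with the correct initial value, and we use it from now on.

\subsection{The equation for the chemical potentials}\label{sec:chem}

By \eqref{ressmall} and \eqref{phiconv},
\[
 f_\e\rightharpoonup f:=\mu-\Psi_1'(\p)\quad\text{in }L^2(0,T;L^2(\Omega)).
\]
For fixed $t$ let $\mathcal C(t)$ be the set of all $\hat f\in L^2(\Omega)$ with the following property: there is $\xi\in L^1(\Omega)$ with $\xi\in\partial\Psi_0(\p(t))$ a.e.\ such that \eqref{limiteq} holds for $\p(t)$, $\xi$ and $\hat f$.

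This set is convex, because the sets $\partial\Psi_0(p)$ are convex. It is also closed. Indeed, for two of its elements, $\xi_1-\xi_2=\hat f_1-\hat f_2$. So convergence of $\hat f_j$ in $L^2$ implies convergence of $\xi_j$ in $L^1$, and the sets $\partial\Psi_0(p)$ are closed.

By Lemma~\ref{lem:mu}, the energy bound, \eqref{phiconv} and Proposition~\ref{prop:limit}, every weak limit of a subsequence of $(f_\e(t))$ belongs to $\mathcal C(t)$. Lemma~\ref{lem:cluster} therefore gives $f(t)\in\mathcal C(t)$ for almost every $t$, which is \eqref{w3}. Since such subsequences exist for almost every $t$, Proposition~\ref{prop:limit} also provides the sets $\Sigma_t$.

The function $\xi(t)$ is determined by \eqref{w3}, and $t\mapsto\int_\Omega\xi(t)\cdot\zeta\,dx$ is measurable for every $\zeta\in C^1(\ol\Omega)$. These functionals are norming for the separable space $L^1(\Omega)$. So $\xi$ is strongly measurable by Pettis' theorem. Testing \eqref{w3} with $\p-q$, where $q$ is an interior point of $K$, and using Lemma~\ref{lem:convex}(i), we get $\|\xi(t)\|_1\le C(1+\|\mu(t)\|_2)$. Hence $\xi\in L^2_{\uloc}([0,\infty);L^1(\Omega))$.

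Now let $n=2$. By Proposition~\ref{prop:three}, $(\p_\e(t),u_\e(t))$ is bounded in $H^2(\Omega)$ along every subsequence on which $\|f_\e(t)\|_2$ is bounded. Hence $\p(t)\in H^2_\nu$ for almost every $t$. By \eqref{w3}, $\xi(t)\in L^2(\Omega)$, and \eqref{sys4} holds a.e.\ in $\Omega$ with $\xi+\Psi_1'(\p)$ in place of $\Psi'(\p)$. Together with Lemma~\ref{lem:convex}(ii) this gives
\[
 \mu_l\nabla\p^l=-\Div\big(g_{ij}(\p)\nabla\p^i\otimes\nabla\p^j\big)+\nabla\Big(\tfrac12g_{ij}(\p)\nabla\p^i\cdot\nabla\p^j+\Psi(\p)\Big).
\]
This proves (i) and (ii) of Theorem~\ref{thm:three}.

\subsection{Energy inequality}\label{sec:energy}

Let $\mathcal E_\e(t)=\mathcal E_\e(\p_\e(t),\bv_\e(t))$ for $t>0$, and $\mathcal E_\e(0)=\mathcal E_\e(\p_0,\bv_0)$. For $s\ge0$ and $t\ge s+h$, \eqref{denergy} implies
\begin{equation}\label{sum}
 \mathcal E_\e(t)+\int_{s+h}^t\!\int_\Omega\big(2\eta(\p_\e^-)|D\bv_\e|^2+\Mo(\p_\e^-)\nabla\mu_\e:\nabla\mu_\e\big)\le\mathcal E_\e(s).
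\end{equation}
For almost every $t$ we have $\bv_\e(t)\to\bv(t)$ in $L^2(\Omega)$ and $(\p_\e(t),u_\e(t))\rightharpoonup(\p(t),A(\p(t)))$ in $H^1(\Omega)$. Hence $\liminf_\e\mathcal E_\e(t)\ge\Etot(\p(t),\bv(t))$. The dissipation is lower semicontinuous as well, because $\eta(\p_\e^-)^{1/2}D\bv_\e$ and $\Mo(\p_\e^-)^{1/2}\nabla\mu_\e$ converge weakly in $L^2(Q_T)$ to the corresponding expressions in $\p$, $\bv$ and $\mu$.

Therefore \eqref{w4} holds for almost all $t>s$ whenever
\begin{equation}\label{start}
 \limsup_{\e\to0}\mathcal E_\e(s)\le\Etot(\p(s),\bv(s)).
\end{equation}
It then holds for all $t\ge s$, since $t\mapsto\Etot(\p(t),\bv(t))$ is lower semicontinuous by the weak continuity of $\bv$ and $\p$. For $s=0$, \eqref{start} follows from \eqref{relaxed}. This proves Theorem~\ref{thm:main}.

Let $n=2$ and fix $s>0$. Along a subsequence with $\|f_\e(s)\|_2\le R$, the pair $(\p_\e(s),u_\e(s))$ is bounded in $H^2(\Omega)$ and hence converges strongly in $H^1(\Omega)$. Moreover, the penalty term equals $\frac\e2\|\Delta u_\e(s)\|_2^2$ and tends to $0$. So $E_\e(\p_\e(s))\to E(\p(s))$ along this subsequence. The set of $s\in(0,T)$ with $\|f_\e(s)\|_2>R$ has measure at most $C(T)/R^2$. Thus $E_\e(\p_\e(\cdot))\to E(\p(\cdot))$ in measure on $(0,T)$. Along a further subsequence, \eqref{start} holds for almost every $s>0$. This proves (iii) of Theorem~\ref{thm:three}. \hfill$\Box$

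\appendix
\section{Appendix}

The energy \eqref{GNS} was introduced for interface motion without flow. We therefore also consider the Allen--Cahn and Cahn--Hilliard systems
\begin{align}
 \partial_t\p&=-\Mo(\p)\mu,\label{AC}\\
 \partial_t\p&=\Div(\Mo(\p)\nabla\mu),\label{CH}
\end{align}
each coupled to \eqref{sys4} with Neumann boundary conditions. With \eqref{GNS} and an obstacle potential, \eqref{AC} is an isotropic multi-phase-field system of the kind studied in \cite{GNS98,GNS99}.

\begin{theorem}\label{thm:app}
Let Assumption~\ref{ass} hold and let $\p_0\in H^1(\Omega;K)$. Then there are
\[
 \p\in BC_w([0,\infty);H^1(\Omega)),\qquad\mu\in L^2(Q),\qquad\xi\in L^2_{\uloc}([0,\infty);L^1(\Omega))
\]
with $\p(0)=\p_0$, $\partial_t\p\in L^2(Q)$ and $\xi\in\partial\Psi_0(\p)$ a.e., such that \eqref{AC} holds a.e., \eqref{w3} holds at almost every time, and
\begin{equation}\label{ACenergy}
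 E(\p(t))+\int_s^t(\Mo(\p)\mu,\mu)\,d\tau\le E(\p(s))\quad\text{for }s=0\text{ and all }t\ge s .
\end{equation}
The function $\p$ has the partial regularity stated in Theorem~\ref{thm:main}. If $n=2$, then $\p(t)\in H^2_\nu$ for almost every $t$, and \eqref{ACenergy} holds for almost all $s$.

If $(\p_0)_\Omega$ is an interior point of $K$, then Theorem~\ref{thm:main} and parts (i) and (iii) of Theorem~\ref{thm:three} also hold for \eqref{CH}, with $\bv=0$ and \eqref{w1} omitted.
\end{theorem}

\begin{proof}
For \eqref{CH} we use Step 1 of the proof of Lemma~\ref{lem:discrete} with $\bar\bv=0$, and omit the velocity in Section~\ref{sec:proof}.

For \eqref{AC} we replace \eqref{d2} by $\p-\p_k=-h\Mo(\p_k)\mu$. Together with \eqref{d3} this means
\[
 \mathcal R(\mu+F_k)+h\Mo(\p_k)\mu=\p_k .
\]
The left-hand side is strongly monotone and Lipschitz continuous on $L^2(\Omega)$, so there is a solution $\mu$. The computation which led to \eqref{free} gives
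\[
 E_\e(\p)+\tfrac\kappa2\|\p-\p_k\|_2^2+h(\Mo(\p_k)\mu,\mu)\le E_\e(\p_k).
\]
Hence $\mu_\e$ and $\partial_t\tilde\p_\e$ are bounded in $L^2(Q)$, and $E_\e(\p_\e(t))$ is bounded. The first assertion of Lemma~\ref{lem:mu} uses only \eqref{d3}. So \eqref{ressmall} and \eqref{phiconv} hold as before, and \eqref{AC} follows in the limit.

The arguments of Sections~\ref{sec:chem} and~\ref{sec:energy} concerning $\p$ use only the energy estimate, \eqref{phiconv}, and the weak convergence of $f_\e$ in $L^2(Q_T)$. They therefore apply without change.
\end{proof}

\end{document}
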